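# The Fluctuation Theorem without Joint Decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo, Jakšić, Pillet and Shirikyan proved the Large Deviation Principle (LDP) for the entropy production of two measures on a shift space that can be decoupled jointly. We extend their theorem and apply the extension to measures generated by finite matrices, with no decoupling or irreducibility hypothesis. For hidden Markov measures, the LDP holds along each residue class modulo some integer. For quantum instruments with the same support, it holds outside finitely many intervals on which the rate function has slope 0 or −1, and the entropic pressure and the Chernoff and Hoeffding exponents exist. Neither the residue classes nor the exceptional intervals can be removed, even for an irreducible instrument and its time reversal.

## 1 Introduction

Let $\mathbb P$ and $\widehat{\mathbb P}$ be invariant measures on a shift space over a finite alphabet, and let $\sigma_t=\log(d\mathbb P_t/d\widehat{\mathbb P}_t)$ be their entropy production. The Fluctuation Theorem (FT) is the LDP for $\sigma_t/t$ under $\mathbb P$. We obtain:

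1. The FT under a **piecewise decoupling** condition, which is weaker than the selective symmetric decoupling (SSD) of [CJPS] and allows nonconvex rate functions.
2. The FT along residue classes for **all hidden Markov measures**, and the full FT for all quantum instruments with invertible operations.
3. The FT outside finitely many *gaps* for **all quantum instruments** with the same support, together with the existence of the pressure and of the error exponents.
4. **Counterexamples** showing that the residue classes and the gaps are needed.

The problem comes from repeated quantum measurements. Benoist, Jakšić, Pautrat and Pillet [BJPP] proved a local FT under their Assumption (C), which asks that any two words can be joined by a short word that suits both measures at once. The global FT was then proved under (SSD) in [CJPS, Theorem 2.8]. A joint hypothesis of this kind persists in the later works [BCJP, CR], and factorization hypotheses play a similar role in [HMO]. Assumption (C) holds when a tensor product of the two instruments is irreducible. Irreducibility of each instrument gives, by an argument going back to Feng [Fe], only a separate connecting word for each measure. For arbitrary hidden Markov measures the almost sure behavior of $\sigma_t/t$ is known [DK], but we know of no LDP.

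One would hope for the FT for every instrument and its time reversal. Theorem 2.5 shows that this is false, and Theorem 2.4 describes what remains true.

As in [CJPS], we build long words out of many short ones. Here, however, the short words are first sorted into classes and cut into pieces, and the pieces are interleaved. Daures [Da] also cuts and reassembles words, for reducible Markov chains. Our cuts come from Simon's factorization forest theorem [Si], which Colcombet and Daviaud [CD] used to approximate products of tropical matrices. For invertible matrices, joint connecting words are supplied by the identity component of the Zariski closure, an idea found in the work of Bochi and Morris [BM] and related to that of Sert [Se]. Our main new tool is a substitute for this component when the matrices are singular (Lemma 6.3). Its proof iterates the automaton of irreducible components of Bell and Smertnig [BS].

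Section 2 states the results and Section 3 proves the abstract ones. Section 4 contains a factorization lemma, which is applied to hidden Markov measures in Section 5 and to general measures of finite rank in Section 6. The appendix contains the counterexamples.

## 2 Preliminaries and main results

### 2.1 Setup and notation

Let $\mathcal A$ be a finite alphabet, $\Omega_t=\mathcal A^t$, and $\Omega_{\rm fin}$ the monoid of finite words. We write $\mathbb P(w)$ for the measure of the cylinder defined by $w$. Throughout, $\mathbb P$ and $\widehat{\mathbb P}$ are shift-invariant probability measures on $\mathcal A^{\mathbb N}$, and $\widehat{\mathbb P}(w)>0$ for all $w$ in $\Omega_t^+=\{w\in\Omega_t:\mathbb P(w)>0\}$. For such $w$ put
$$\sigma_t(w)=\sigma(w)=\log\frac{\mathbb P(w)}{\widehat{\mathbb P}(w)},\qquad \mu_\alpha(w)=\mathbb P(w)^{1+\alpha}\,\widehat{\mathbb P}(w)^{-\alpha}.$$

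For an infinite set $\mathcal T\subset\mathbb N$, the *LDP along* $\mathcal T$ with lower semicontinuous (lsc) rate function $I$ means that, as $t\to\infty$ in $\mathcal T$,
$$\liminf\tfrac1t\log\mathbb P(\sigma_t/t\in O)\ge-\inf_OI\quad\text{for open }O\subset\mathbb R,\tag{2.1}$$
$$\limsup\tfrac1t\log\mathbb P(\sigma_t/t\in\Gamma)\le-\inf_\Gamma I\quad\text{for closed }\Gamma\subset\mathbb R.\tag{2.2}$$

For $s\in\mathbb R$ and a compact interval $J$, let
$$Z_t(s,J)=\sum_{w\in\Omega_t^+}\min_{\alpha\in J}e^{-\alpha st}\mu_\alpha(w).$$
Whenever the limits exist, we set
$$I_J(s)=-\lim\tfrac1t\log Z_t(s,J),\qquad q(\alpha)=\lim\tfrac1t\log\sum_{w\in\Omega_t^+}\mu_\alpha(w).\tag{2.3}$$
The function $q$ is the entropic pressure. Note that $I_{\{\alpha\}}(s)=\alpha s-q(\alpha)$ and that $I_J$ increases with $J$. For an unbounded interval $S$ we put $I_S=\sup_{J\subset S}I_J$. A star denotes the Legendre transform.

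We write $\widehat{\mathbb P}=\Theta\mathbb P$ if $\widehat{\mathbb P}(w)=\mathbb P(\theta w)$, where $\theta$ applies an involution of $\mathcal A$ to each letter and possibly reverses the word. The two supports then have the same cardinality, so they coincide.

A measure has *finite rank* if
$$\mathbb P(w)=xA_wy,\qquad A_w=A_{w_1}\cdots A_{w_t},$$
for complex square matrices $A_a$, a row vector $x$ and a column vector $y$. It is *hidden Markov* if these can be chosen with nonnegative entries, and *invertible* if the $A_a$ can be chosen invertible.

The letters $C,c$ denote positive constants depending only on the measures, and $f\asymp g$ means $cg\le f\le Cg$. Other dependences are shown by subscripts.

### 2.2 Assumptions

Let $S\subset\mathbb R$ be a closed interval.

**Piecewise Decoupling $(\mathrm{PD}_S)$ along $\mathcal T$.** *For each $\varepsilon>0$ and all large $n\in\mathcal T$, the set $\Omega_n^+$ splits into at most $e^{\varepsilon n}$ classes with the following property. For each class $X$ and all large $t\in\mathcal T$, there are an integer $K$ with $|Kn-t|\le\varepsilon t$ and a map $\psi:X^K\to\Omega_t^+$ such that*
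$$\sum_{\psi(w^1,\dots,w^K)=w}\ \prod_{i=1}^K\mu_\alpha(w^i)\le e^{\varepsilon(1+|\alpha|)t}\mu_\alpha(w),\qquad \alpha\in S,\ w\in\Omega_t^+.\tag{2.4}$$

The condition has *order* $M$ if $M$ classes suffice for all $\varepsilon$ and $n$. We use it for $S=\mathbb R$ and for
$$S_-=(-\infty,-1],\qquad S_0=[-1,0],\qquad S_+=[0,\infty).$$

**Remark 2.1.** Condition (SSD) requires sequences $c_n,\tau_n=o(n)$ such that any $u\in\Omega_n$ and any word $v$ admit $\xi$, $|\xi|\le\tau_n$, with $\mathbb P(u\xi v)$ within a factor $e^{c_n}$ of $\mathbb P(u)\mathbb P(v)$, and likewise for $\widehat{\mathbb P}$ with the same $\xi$. Under (SSD), Proposition 3.1 of [CJPS] gives a map $\psi$ on $(\Omega_n^+)^K$ that satisfies (2.4) for $\alpha=0$ and $|\sigma(\psi)-\sum_i\sigma(w^i)|\le\varepsilon t$. Hence (SSD) implies $(\mathrm{PD}_{\mathbb R})$ along $\mathbb N$ with order one.

### 2.3 Main results

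By Remark 2.1, our first theorem contains [CJPS, Theorem 2.8].

**Theorem 2.2 (LDP).** *Assume $(\mathrm{PD}_{\mathbb R})$ along $\mathcal T$. Assume also that it has finite order or that $|\sigma_t|=O(t)$ uniformly.*

1. *The limits (2.3) exist along $\mathcal T$, and the LDP holds along $\mathcal T$ with rate function $I=I_{\mathbb R}$.*
2. *We have $q=I^*$. If $q$ is finite near $0$, then $I$ has compact level sets.*
3. *If the order is $M$, then $I$ is the minimum of $M$ convex lsc functions. In particular $I=q^*$ if $M=1$.*
4. *If $\widehat{\mathbb P}=\Theta\mathbb P$, then*
$$q(-\alpha)=q(\alpha-1),\qquad I(-s)=I(s)+s.\tag{2.5}$$

Given a function $I$, let $G$ be the open set of points near which $I$ is finite and of the form $I(r)=\min(a,b-r)$ with $a,b\in(-\infty,\infty]$. The *gaps* of $I$ are the connected components of $G$.

**Theorem 2.3 (LDP with gaps).** *Assume $(\mathrm{PD}_S)$ along $\mathbb N$, with finite order, for $S=S_-,S_0,S_+$.*

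1. *The pressure $q(\alpha)\in(-\infty,\infty]$ exists for all $\alpha$, and $I_J$ exists whenever $J$ lies in one of the three intervals.*
2. *The function $I=\max(I_{S_-},I_{S_0},I_{S_+})\ge q^*$ is a minimum of finitely many convex lsc functions and has finitely many gaps.*
3. *The bound (2.2) holds, and (2.1) holds with $\inf_{O\setminus G}I$ in place of $\inf_OI$.*
4. *If $\widehat{\mathbb P}=\Theta\mathbb P$, then (2.5) holds.*

The next result is our main one.

**Theorem 2.4 (Measures of finite rank).** *Let $\mathbb P$ and $\widehat{\mathbb P}$ have finite rank.*

1. *Conditions $(\mathrm{PD}_{S_0})$ and $(\mathrm{PD}_{S_+})$ hold along $\mathbb N$ with finite order. If the supports coincide, so does $(\mathrm{PD}_{S_-})$, and Theorem 2.3 applies. If moreover both measures are ergodic, then $G\subset[q'(-1^-),q'(0^+)]$.*
2. *If both measures are hidden Markov, there is $p\in\mathbb N$ such that Theorem 2.2 applies along every residue class modulo $p$.*
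3. *If both measures are invertible, Theorem 2.2 applies along $\mathbb N$, with finite order.*

**Theorem 2.5 (Sharpness).** *There is a family of fully supported measures $\mathbb P_\vartheta$, $\vartheta\in\mathbb R$, generated by irreducible quantum instruments, and a time reversal $\Theta$, such that the pair $(\mathbb P_\vartheta,\Theta\mathbb P_\vartheta)$ has the following properties.*

1. *For $\vartheta=\pi/2$ both measures are hidden Markov, and no LDP holds along $\mathbb N$.*
2. *For $\vartheta$ in a dense $G_\delta$ set, no LDP holds along any infinite arithmetic progression.*

Irreducible instruments satisfy the upper and selective lower decoupling conditions of [CJPS] (see Example 2.26 there). Thus (SSD) cannot be replaced by these two conditions imposed on each measure separately.

### 2.4 Hypothesis testing

Put $m=I_{[-1,0]}$. The Neyman–Pearson lemma reads
$$Z_t(s,[-1,0])=\min_{E\subset\Omega_t}\big(\mathbb P(E^c)+e^{st}\,\widehat{\mathbb P}(E)\big).\tag{2.6}$$

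**Corollary 2.6.** *For any pair of finite rank, the Chernoff exponent $\lim\frac1t\log\sum_w\min(\mathbb P(w),\widehat{\mathbb P}(w))$ exists and equals $-m(0)$. For $r\ge0$ let $s_r=\sup\{s:m(s)>r\}$. Then the Hoeffding exponent is*
$$\inf\Big\{\limsup\tfrac1t\log\widehat{\mathbb P}(E_t):\ \limsup\tfrac1t\log\mathbb P(E_t^c)<-r\Big\}=-r-s_r,$$
*and the value is the same if the first $\limsup$ is replaced by $\liminf$.*

**Proof.** By Theorem 2.4 and Proposition 3.1 below, $m$ exists. It is nonincreasing and 1-Lipschitz, and $m(s)\ge-s$. For $s<s_r$, the minimizers in (2.6) are admissible tests with exponent at most $-r-s$. If $s_r$ is finite, then $m(s_r)=r$, and (2.6) forces $e^{s_rt}\widehat{\mathbb P}(E_t)\ge e^{-rt-o(t)}$ for all admissible tests. □

### 2.5 Examples

**Hidden Markov chains.** Functions of stationary finite Markov chains, and the matrix product measures of [CJPS, Example 2.25], are hidden Markov. A mixture of Bernoulli measures with full support is also invertible. Such a mixture, paired with the uniform measure, can already give a nonconvex rate function.

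**Quantum instruments.** Let $\Phi_a$ be completely positive maps on a matrix algebra whose sum is unital and has an invariant state $\rho$. Then $\mathbb P(w)=\operatorname{tr}(\rho\,\Phi_{w_1}\circ\cdots\circ\Phi_{w_t}[\mathbb 1])$ has finite rank. It is invertible if, for example, $\Phi_a[Y]=V_aYV_a^*$ with $V_a$ invertible.

Transposing the matrices shows that $\Theta$ preserves each of the three classes of measures.

## 3 General constructions and abstract LDP

### 3.1 Partition functions

Assume $(\mathrm{PD}_S)$ along $\mathcal T$, and take all limits along $\mathcal T$. Fix $\varepsilon_n\to0$ and corresponding partitions of $\Omega_n^+$. For a class $X\subset\Omega_n^+$, set
$$q_X(\alpha)=\tfrac1n\log\sum_{w\in X}\mu_\alpha(w),\qquad c_{X,J}(s)=\max_{\alpha\in J}\big(\alpha s-q_X(\alpha)\big).$$

**Proposition 3.1.** *For compact $J\subset S$, the limit $I_J(s)$ exists in $[-\infty,\infty)$ and equals $\lim_n\min_Xc_{X,J}(s)$. If the order is $M$ and $S\in\{\mathbb R,S_-,S_0,S_+\}$, then $I_S$ is the minimum of $M$ convex lsc functions.*

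**Proof.** Let $J\subset[-L,L]$ and $\gamma_n=\min_Xc_{X,J}(s)$. Exchanging the sum and the minimum within each class gives
$$Z_n(s,J)\le e^{-n(\gamma_n-\varepsilon_n)}.\tag{3.1}$$
For a class $X$ attaining $\gamma_n$, inequality (2.4) gives
$$Z_t(s,J)\ge e^{-\varepsilon_n(1+L+L|s|)t}\sum_{X^K}\ \min_{\alpha\in J}\prod_ie^{-\alpha sn}\mu_\alpha(w^i).$$

We estimate the last sum by Chernoff's argument. Let $\beta$ attain the maximum in $c_{X,J}(s)$, and let $\nu$ be the probability on $X$ proportional to $\mu_\beta$. By optimality, $(\alpha-\beta)(\sigma-sn)$ has nonnegative $\nu$-mean for all $\alpha\in J$. By the law of large numbers,
$$\min_{\alpha\in J}\,(\alpha-\beta)\sum_i(\sigma(w^i)-sn)\ge-o(K)$$
with $\nu^{\otimes K}$-probability at least $1/2$. The sum is therefore at least $e^{-Kn\gamma_n-o(K)}$, and
$$\limsup_t\big(-\tfrac1t\log Z_t(s,J)\big)\le\gamma_n+\varepsilon_n(|\gamma_n|+1+L+L|s|).$$
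Together with (3.1), this proves the first claim.

For the second, list the classes as $X_{n,1},\dots,X_{n,M}$, with repetitions if necessary, and let $J_L=S\cap[-L,L]$ for $L\in\mathbb N$. The functions $c_{X_{n,k},J_L}$ are convex, $L$-Lipschitz and increasing in $L$. They are bounded below by $\min(0,-s)$, since $J_L$ contains $0$ or $-1$. Along a diagonal subsequence they converge pointwise to functions $c_{k,L}$, each finite and convex or identically $+\infty$. Hence
$$I_S=\sup_L\min_kc_{k,L}=\min_k\sup_Lc_{k,L}.\qquad\square$$

### 3.2 Proof of Theorem 2.2

The existence of the limits and Part 3 follow from Proposition 3.1. The function $I$ is lsc and $I\ge I_{\{0\}}=0$. We use the $Z_t(s,J)$ as test integrals, in the manner of Bryc's theorem [DZ, Section 4.4].

*Compact sets.* For $J\subset[-L,L]$,
$$\mathbb P(|\sigma_t/t-s|\le\delta)\le e^{L\delta t}Z_t(s,J).$$
Let $t\to\infty$, then $\delta\to0$, and optimize over $J$. A finite covering then yields (2.2) for compact $\Gamma$.

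*Open sets.* We have
$$Z_t(s,[-L,L])\le\mathbb P(|\sigma_t/t-s|<\delta)+e^{-L\delta t}.$$
If $I(s)<\infty$, the last term is negligible once $L\delta>I(s)$. This gives (2.1).

*Closed sets.* Only the case of finite order needs an argument. Then $I$ has a limit $I(\infty)\in[0,\infty]$ at $+\infty$, by Part 3. Since $\mathbb P(\sigma_t\le-Rt)\le e^{-Rt}$, and $\inf_\Gamma I\le I(\infty)$ when $\Gamma$ is unbounded above, it suffices to prove
$$\lim_{R\to\infty}\limsup_t\tfrac1t\log\mathbb P(\sigma_t\ge Rt)\le-I(\infty).\tag{3.2}$$
Letting $\alpha\to\pm\infty$ in (2.4) gives
$$\Big|\sigma(\psi(w^1,\dots,w^K))-\sum_i\sigma(w^i)\Big|\le\varepsilon_nt.\tag{3.3}$$
Fix $R>0$. For $n$ large, choose a class $X$ such that $Y=X\cap\{\sigma\ge Rn\}$ has $\mathbb P(Y)\ge e^{-\varepsilon_nn}\mathbb P(\sigma_n\ge Rn)$. The set $\psi(Y^K)$ has probability at least $e^{-\varepsilon_nt}\mathbb P(Y)^K$. On it, by (3.3), $\sigma_t/t$ stays in a compact subset of $[R/2,\infty)$ that does not depend on $t$. The bound for compact sets gives
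$$-\inf_{r\ge R/2}I(r)\ge\tfrac{1+\varepsilon_n}n\log\mathbb P(Y)-\varepsilon_n.$$
Letting $n\to\infty$ and then $R\to\infty$ proves (3.2).

*Duality.* Since $I\ge I_{\{\alpha\}}$ for all $\alpha$, we have $I\ge q^*$ and $I^*\le q$. The first inequality gives the claim on level sets. By (3.3), $|\sigma_t|\le C_nt$ on $\psi(X^K)$. The bound for compact sets therefore shows that $\sum_{\psi(X^K)}\mu_\alpha$ grows at exponential rate at most $I^*(\alpha)$. By (2.4),
$$I^*(\alpha)\ge q_X(\alpha)-\varepsilon_n(|q_X(\alpha)|+1+|\alpha|).$$
As $\max_Xq_X(\alpha)\to q(\alpha)$, we get $I^*=q$.

*Symmetry.* Suppose that the supports coincide, and let $\widehat Z_t$ refer to the exchanged pair $(\widehat{\mathbb P},\mathbb P)$, whose weights are $\mu_{-1-\alpha}$. Then
$$Z_t(-s,J)=e^{-st}\widehat Z_t(s,-1-J).\tag{3.4}$$
If $\widehat{\mathbb P}=\Theta\mathbb P$, the substitution $w\mapsto\theta w$ gives $\widehat Z_t=Z_t$, and (2.5) follows. □

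### 3.3 Proof of Theorem 2.3

Part 1 is Proposition 3.1. Part 4, and (2.2) for compact sets, are proved as above.

*The gaps.* By Proposition 3.1 and distributivity of max over min, $I=\min_kc_k$ for finitely many convex lsc functions $c_k$. If $I$ equals a finite constant $y$ on an interval, some $c_k$ takes the value $y$ three times, so $y=\min c_k$. There are thus finitely many such $y$. Each set $\{I=y\}=\{I\le y\}\setminus\{I<y\}$ is a finite union of intervals. The same applies to $r\mapsto I(r)+r$, so $G$ has finitely many components.

*Closed sets.* We again need (3.2). Since $\mathbb P(\sigma_t\ge Rt)\le Z_t(R,[0,L])$ and $I_{S_+}\ge0$, it suffices to show that $\limsup_{r\to\infty}I_S(r)\le0$ for $S=S_-,S_0$.

Take a class $X\subset\Omega_n^+$ with $\mathbb P(X)\ge e^{-\varepsilon_nn}$, and let $r\ge1+2\max_X|\sigma|/n$. For $\alpha\le0$,
$$e^{-\alpha rt}\prod_i\mu_\alpha(w^i)\ge e^{\varepsilon_n|\alpha|t}\prod_i\mathbb P(w^i).$$
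By (2.4), $Z_t(r,J)\ge e^{-\varepsilon_nt}\mathbb P(X)^K$ for every $J\subset S$. Thus $I_S(r)\le3\varepsilon_n$.

*Open sets.* Suppose that $I(s)<\infty$ and that the lower bound fails at $s$. We show that $s\in G$. For some $\delta>0$ and along some sequence of times,
$$\mathbb P(|\sigma_t/t-s|<2\delta)\le e^{-t(I(s)+5\delta)}.$$
Let $E_\pm=\{w\in\Omega_t^+:\pm(\sigma(w)/t-s)\ge2\delta\}$. Along a subsequence, $-\frac1t\log\mathbb P(E_\pm)\to a_\pm$ and $-\frac1t\log\widehat{\mathbb P}(E_\pm)\to b_\pm$ in $[0,\infty]$.

Let $|r-s|\le\delta$ and $L\delta\ge I(s)+2\delta$. The minimum in $Z_t(r,J)$ is attained at the left endpoint of $J$ on $E_+$, and at the right endpoint on $E_-$. Up to errors $O(e^{-t(I(s)+2\delta)})$, we therefore have
$$Z_t(r,[0,L])=\mathbb P(E_+),\qquad Z_t(r,[-L,-1])=e^{rt}\widehat{\mathbb P}(E_-),$$
$$Z_t(r,[-1,0])=\mathbb P(E_-)+e^{rt}\widehat{\mathbb P}(E_+).$$
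At $r=s$ the three main terms have decay rates at most $I(s)$, because $I_J(s)\le I(s)$. For $|r-s|\le\delta$ their rates are then at most $I(s)+\delta$, so they dominate the errors. Hence
$$I(r)=\max\{a_+,\ b_--r,\ \min(a_-,b_+-r)\}.$$
Now $b_--r\le a_-$, since $e^{rt}\widehat{\mathbb P}\ge\mathbb P$ on $E_-$. Also $\min(a_-,a_+)=0$. If $a_-=0$, then $I(r)=a_+$. If $a_+=0$, then $I(r)=\min(a_-,\max(b_-,b_+)-r)$. In both cases $s\in G$. □

## 4 Factorization of words

Let $\phi$ be a morphism from $\Omega_{\rm fin}$ to a finite monoid. Letters have *height* 0. A word has height at most $h$ if it is a product of at most two words of height at most $h-1$, or of any number of such words having the same idempotent image under $\phi$. Simon's theorem [Si] states that the heights of nonempty words are bounded by a constant $h_0$.

Call a word $v$ *$\eta$-uniform* if it is a product of nonempty words, its *cells*, which have the same idempotent image and length at most $\eta|v|$.

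**Lemma 4.1.** *Let $0<\eta<1$. Every sufficiently long word can be written as $w=z_0v_1z_1\cdots v_kz_k$ with $k=O_\eta(1)$, each $v_l$ being $\eta$-uniform, and $\sum_l|z_l|\le\eta|w|$.*

**Proof.** Let $\delta=\eta/(2h_0)$. We show by induction that words of height at most $h$ have such a factorization with $\sum|z_l|\le h\delta|w|+O_{\eta,h}(1)$. Letters and products of two words cause no difficulty.

Let $w=u_1\cdots u_m$, where the $u_i$ have height at most $h-1$ and the same idempotent image. A *run* is a product of consecutive $u_i$. Start with the single run $w$ and proceed in rounds. A run containing no $u_i$ longer than $\eta$ times its own length is uniform and is set aside. From every other run remove one such long $u_i$, leaving at most two runs.

Each round multiplies the total length of the remaining runs by at most $1-\eta$. After $O_\eta(1)$ rounds this length is at most $\delta|w|$, and we include the remaining runs in the $z_l$. It remains to apply the induction hypothesis to the $O_\eta(1)$ removed words. □

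## 5 LDP for hidden Markov measures

We prove Part 2 of Theorem 2.4. Let $D_a$ be the direct sum, of size $d$, of nonnegative matrices representing the two measures. Then $\mathbb P(w)$ and $\widehat{\mathbb P}(w)$ are fixed nonnegative combinations of the entries of $D_w$. The nonzero entries lie in $[e^{-C|w|},e^{C|w|}]$, so $|\sigma_t|=O(t)$.

Put $m_0=2^{d^2}$ and $p=m_0!$. Let $\phi(w)$ record the zero pattern of $D_w$ and $|w|$ modulo $p$. We verify $(\mathrm{PD}_{\mathbb R})$ along a given residue class.

*Step 1: The classes.* Fix a small $\eta$ and a large $n$, and factor each $w\in\Omega_n^+$ by Lemma 4.1. Group the cells of each uniform factor $v$ into at most $\eta^{-1/2}+1$ consecutive *blocks* of length at most $2\sqrt\eta|v|$. Two words belong to the same class if:

- their factors and blocks occupy the same positions;
- their words $z_l$ coincide;
- corresponding blocks $b$ have the same $\phi(b)$, and the same integer part of $\log D_b(i,j)$ for each nonzero entry.

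There are at most $|\mathcal A|^{\eta n}n^{O_\eta(1)}$ classes.

*Step 2: Interleaving.* Let $w^1,\dots,w^K$ lie in a class $X$. Form $w'$ from $w^1$ by replacing each block with the concatenation of the corresponding blocks of $w^1,\dots,w^K$. Then $w'$ determines the tuple, and $\phi(w')=\phi(w^1)$. We claim that for every $w\in X$ and every nonzero entry,
$$\log D_{w'}(i,j)=K\log D_w(i,j)+O(\sqrt\eta\,Kn).\tag{5.1}$$

Fix a uniform factor $v$ of $w$, a block $b$ of $v$, and the word $b'$ that takes its place in $w'$. Write $i\to j$ if the entry $(i,j)$ is nonzero in the common pattern of the cells of $v$. This relation is transitive, since the pattern is idempotent. Write $i\sim j$ if $i\to j\to i$. A chain $i_0\to i_1\to\cdots$ has at most $d$ steps with $i_{l-1}\not\sim i_l$, because $i_{l-1}$ cannot recur after such a step. A chain between equivalent indices stays in their equivalence class.

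The submatrix of $D_b$ indexed by an equivalence class is thus the product of the corresponding submatrices of the cells, all of which are positive. The first and last cells have length at most $\eta|v|$. Hence any two entries of this submatrix have ratio at most $e^{O(\eta|v|)}$. The $K$ blocks composing $b'$ have entries within a factor $e$ of those of $b$. It follows that, for $i\to j$,
$$\log D_{b'}(i,j)-K\log D_b(i,j)=\begin{cases}O(K\eta|v|)&\text{if }i\sim j,\\ O(K\sqrt\eta|v|)&\text{otherwise,}\end{cases}$$
where the second line is the trivial bound $O(K|b|)$.

Along any chain through the blocks of $v$, these errors add up to $O(K\sqrt\eta|v|)$. Each $z_l$ contributes an error $O(K|z_l|)$. Finally, $D_w(i,j)$ and $D_{w'}(i,j)$ are sums over the same $O_\eta(1)$ sequences of intermediate indices, which causes a further error $O_\eta(K)$. This proves (5.1) for large $n$.

Applying (5.1) to each $w^i$ and averaging, we obtain
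$$\log\mathbb P(w')=\sum_i\log\mathbb P(w^i)+O(\sqrt\eta\,Kn),$$
and the same for $\widehat{\mathbb P}$.

*Step 3: The length.* Given a large $t\equiv n\pmod p$, take the largest $K$ with $|w'|\le t$. Then $|Kn-t|=O(\eta t)$, and $t-|w'|$ is a multiple of $p$ smaller than $n$.

By the pigeonhole principle, $w'$ has a prefix $uz$, with $z$ nonempty and $|uz|\le m_0$, such that $D_{uz}$ and $D_u$ have the same pattern. Insert $(t-|w'|)/|z|$ more copies of $z$ there, and call the result $\psi(w^1,\dots,w^K)$. This changes each matrix entry by a factor $e^{O(n)}$, and $\psi$ is at most $m_0^2$-to-one. Thus (2.4) holds for all real $\alpha$, with $\varepsilon=O(\sqrt\eta)$. □

## 6 LDP for measures of finite rank

We prove Parts 1 and 3 of Theorem 2.4.

### 6.1 The intervals $S_\pm$

**Lemma 6.1.** *Let $\mathbb P(w)=xA_wy$ be a representation of minimal dimension $d$.*

1. *We have $\|A_w\|\asymp\mathbb P(w)$.*
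2. *There is a finite partition of $\Omega_{\rm fin}$, trivial if $\mathbb P$ is ergodic, such that any $w^1,\dots,w^K$ in one part can be joined by words $\xi^i$ of length less than $d$ with*
$$\mathbb P(w^1\xi^1w^2\cdots\xi^{K-1}w^K)\ge C^{-K}\prod_i\mathbb P(w^i).$$

**Proof.** By minimality, both the rows $xA_u$ and the columns $A_vy$ span. Hence $\|A_w\|$ is comparable to the maximum of $\mathbb P(uwv)$ over finitely many pairs $(u,v)$. Invariance gives $\mathbb P(uwv)\le\mathbb P(w)$, and clearly $\mathbb P(w)\le C\|A_w\|$. This proves Part 1.

By Part 1, $Q=\sum_aA_a$ has bounded powers. Their Cesàro means therefore converge to a matrix $\Pi$, which is a polynomial in $Q$ of degree less than $d$. Let $g_w$ be the conditional probability of the cylinder $w$ given the invariant $\sigma$-algebra. Averaging successively over the distances between the words, from the last to the first, the ergodic theorem gives
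$$xA_{w^1}\Pi A_{w^2}\cdots\Pi A_{w^K}y=\int g_{w^1}\cdots g_{w^K}\,d\mathbb P.\tag{6.1}$$

For $K=2$ this shows that the Gram matrix of the $g_w$ has rank at most $d$. Their span is dense among the invariant $L^2$ functions, so $\mathbb P=\sum_k\lambda_k\mathbb P^{(k)}$ has finitely many ergodic components. The right side of (6.1) equals $\sum_k\lambda_k\prod_i\mathbb P^{(k)}(w^i)$.

Assign each $w$ to an index $k$ with $\mathbb P^{(k)}(w)\ge\mathbb P(w)$. Expanding each $\Pi$ in (6.1) as a combination of the $A_\xi$ with $|\xi|<d$ proves Part 2. □

To verify $(\mathrm{PD}_{S_+})$, use this partition and join $K=\lfloor t/(n+d)\rfloor$ words of length $n$ from one part. Reach length $t$ by appending $O(K+n)$ letters, each of conditional $\mathbb P$-probability at least $1/|\mathcal A|$. The resulting map $\psi$ is at most $d^K$-to-one, and
$$\mathbb P(\psi)\ge e^{-O(K+n)}\prod_i\mathbb P(w^i),\qquad\widehat{\mathbb P}(\psi)\le C^K\prod_i\widehat{\mathbb P}(w^i).$$
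The second bound follows from Lemma 6.1(1) for $\widehat{\mathbb P}$ and submultiplicativity of the norm. This gives (2.4) for $\alpha\ge0$. When the supports coincide, exchanging the measures gives $(\mathrm{PD}_{S_-})$.

We can now locate the gaps in the ergodic case, granting $(\mathrm{PD}_{S_0})$. Condition $(\mathrm{PD}_{S_+})$ then has order one, so $I_{S_+}$ is convex. It vanishes for $s<0$, because $\mathbb P(\sigma_t\ge st)\to1$ there. If $s>q'(0^+)$, then $I_{S_+}(s)>0$, so $\mathbb P(\sigma_t\le st)\to1$. This makes $I_{S_-}(s)$ and $I_{S_0}(s)$ nonpositive. Thus $I=I_{S_+}$ to the right of $q'(0^+)$, and it is strictly increasing there as long as it is finite. No such point lies in $G$. By (3.4), the same argument for the exchanged pair excludes the points $s<q'(-1^-)$.

### 6.2 Irreducible semigroups

Let $A^1$ and $A^2$ be minimal representations of $\mathbb P$ and $\widehat{\mathbb P}$, of dimension at most $d$, and put $A_w=(A_w^1,A_w^2)$. Call a set of words *irreducible* if its image under $A$ is irreducible in the Zariski topology.

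For an irreducible subsemigroup $N\subset\Omega_{\rm fin}$, let $\mathfrak N^j$ be the algebra spanned by $\{A^j_u:u\in N\}$. By Wedderburn's principal theorem,
$$\mathfrak N^j=\mathfrak R\oplus\bigoplus_\pi\mathfrak S_\pi$$
as vector spaces. Here $\mathfrak R$ is an ideal with $\mathfrak R^d=0$, and the $\mathfrak S_\pi$ are subalgebras that annihilate one another, each isomorphic to a full matrix algebra. The index $\pi$ also denotes the projection onto $\mathfrak S_\pi$, which is a homomorphism. We write $\pi(u)=\pi(A_u^j)$ for $u\in N$.

A *label* is a triple $\chi=(N,\pi^1,\pi^2)$, where $\pi^j$ is one of the projections of $\mathfrak N^j$.

**Lemma 6.2.** *There are a finite set $\Xi\subset N$ and $c_N>0$ with the following property. For any linear maps $\Lambda_j$ from $\mathfrak N^j$ to normed spaces, some $\xi\in\Xi$ satisfies $\|\Lambda_j(A^j_\xi)\|\ge c_N\|\Lambda_j\|$ for both $j=1,2$.*

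**Proof.** It suffices to treat linear functionals of norm one, disregarding any $j$ with $\Lambda_j=0$. The conditions $\Lambda_j(A_\xi^j)\ne0$ define nonempty open subsets of the irreducible set $A(N)$, so some $\xi\in N$ satisfies both. The same $\xi$ works for nearby functionals, and we conclude by compactness. □

Take $\Lambda_j(Y)=\pi^j(u)\pi^j(Y)\pi^j(v)$. Since $\mathfrak S_{\pi^j}$ is a full matrix algebra, we find that for each label and all $u,v\in N$ there is $\xi\in\Xi$ with
$$\|\pi^j(u\xi v)\|\ge c_N'\|\pi^j(u)\|\,\|\pi^j(v)\|,\qquad j=1,2.\tag{6.2}$$

**Lemma 6.3.** *There is a morphism $\phi$ from $\Omega_{\rm fin}$ onto a finite monoid such that the fiber over each idempotent is contained in an irreducible subsemigroup of $\Omega_{\rm fin}$.*

**Proof.** We first describe how to refine a morphism $\phi$ onto a finite monoid. Consider the finite set of pairs $(g,Y)$, where $Y$ is an irreducible component of the closure of $A(\phi^{-1}(g))$. For a letter $a$, the set $YA_a$ is irreducible, so it lies in a component $Y'$ of the closure of $A(\phi^{-1}(g\phi(a)))$. Choose one and put $(g,Y)\cdot a=(g\phi(a),Y')$. Let $\phi'(w)$ be the transformation of the set of pairs induced by $w$.

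Start from a pair $(1,Y_0)$ with $Y_0$ containing the identity. If $(1,Y_0)\cdot w=(g,Y)$, then $g=\phi(w)$ and $A_w\in Y$. Hence each fiber of $\phi'$ lies in a fiber $R$ of $\phi$, and its image lies in a single component of $\overline{A(R)}$.

Iterating from the trivial morphism gives $\phi_0,\phi_1,\dots$. Call a fiber *bad* if it lies over an idempotent and is contained in no irreducible subsemigroup. A bad fiber of $\phi_{n+1}$ lies in a bad fiber of $\phi_n$. If every $\phi_n$ had a bad fiber, König's lemma would give a chain $R_0\supset R_1\supset\cdots$ of bad fibers.

Each $R_n$ is a subsemigroup, so it is not irreducible. As $A(R_{n+1})$ lies in one component of $\overline{A(R_n)}$, the closed sets $\overline{A(R_n)}$ would decrease strictly. This is impossible, because the Zariski topology is Noetherian. □

Fix such a $\phi$, and one irreducible semigroup for each idempotent. There are now finitely many labels, and the constants in (6.2) are uniform. The last lemma lets us neglect the radicals.

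**Lemma 6.4.** *Let $\mathfrak N_1,\dots,\mathfrak N_k$ be algebras as above, with projections $\pi_1,\dots,\pi_k$. Let $F$ be a matrix-valued multilinear map on $\prod_l\mathfrak N_l$ that does not vanish identically on $\prod_l\mathfrak S_{\pi_l}$. Then for all $x_l\in\mathfrak N_l$ there are $y_l,y_l'\in\mathfrak N_l$ of norm one such that*
$$\prod_l\|\pi_l(x_l)\|\le C_F\|F(y_1x_1y_1',\dots,y_kx_ky_k')\|.$$

**Proof.** View $F$ as a linear map on $\mathfrak T=\bigotimes_l\mathfrak N_l$. Let $\pi=\bigotimes_l\pi_l$, and let $\mathbf e$ be the unit of the matrix algebra $\mathfrak S=\bigotimes_l\mathfrak S_{\pi_l}$. The set
$$\mathfrak I=\{x\in\mathfrak T:F(yxy')=0\text{ for all }y,y'\in\mathfrak T\}$$
is an ideal. It is the kernel of the seminorm $x\mapsto\max\|F(yxy')\|$, where $y,y'$ range over tensor products of elements of norm one. In finite dimension, it thus suffices to show that $\pi(\mathfrak I)=0$.

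Suppose not. Since $\mathfrak S$ is simple, some $x\in\mathfrak I$ has $\pi(x)=\mathbf e$. Then $\mathbf ex\mathbf e-\mathbf e$ is nilpotent, because $\mathbf e\mathfrak T\mathbf e$ is the sum of $\mathfrak S$ and a nilpotent ideal killed by $\pi$. So $\mathbf ex\mathbf e$ is invertible in $\mathbf e\mathfrak T\mathbf e$, and $\mathbf e\in\mathfrak I$. But then $F$ vanishes on $\mathfrak S$, a contradiction. □

### 6.3 The interval $S_0$

Fix a small $\eta$, put $\eta'=(2d+1)\eta$, and let $n$ be large.

*Step 1: Pieces and classes.* Factor $w\in\Omega_n^+$ by Lemma 4.1. The cells of each uniform factor lie in one of our semigroups $N$. For each $j$, expand $A_w^j$ by writing the matrix of every cell as the sum of its components in $\mathfrak R$ and in the $\mathfrak S_\pi$.

A nonzero term uses fewer than $d$ radical components in each uniform factor. Within a factor, adjacent cells that do not use the radical must use the same $\pi$. There are thus $n^{O_\eta(1)}$ nonzero terms. Let $T_j$ be one of maximal norm. It is nonzero because $A^j_w\ne0$.

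Mark the cells that enter $T_1$ or $T_2$ through their radical component. A *piece* is a maximal run of unmarked cells within a uniform factor. There are $O_\eta(1)$ pieces, and they cover all but $\eta'n$ letters of $w$. Each piece $b$ has a label $(N,\pi_b^1,\pi_b^2)$ such that it contributes the factor $\pi_b^j(b)$ to $T_j$. All the matrices $A_u^j$ are uniformly bounded by Lemma 6.1, so
$$\|A_w^j\|\le n^{O_\eta(1)}\prod_b\|\pi^j_b(b)\|,\qquad j=1,2.\tag{6.3}$$

We classify the words by the *set* of labels of their pieces. The number of classes is bounded independently of $\eta$ and $n$.

*Step 2: A frame for each class.* Fix a class $X$ and one word in it. For each label of the class, select one piece of this word with that label. Enumerate the labels as $\chi_l=(N_l,\pi_l^1,\pi_l^2)$, $1\le l\le k$, in the order of the selected pieces $b_l$. Then
$$T_j=g_0^j\,\pi_1^j(b_1)\,g_1^j\cdots\pi_k^j(b_k)\,g_k^j\ne0.$$
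Each $g_l^j$ is a product of matrices $A_z^j$ and of elements of algebras $\mathfrak N^j$. The sequence of words $z$ and semigroups $N$ involved is the same for $j=1$ and $j=2$.

Let $B_l\in N_l$ be arbitrary. For each $j$, apply Lemma 6.4 to
$$F(x_1,\dots,x_k)=g_0^jx_1g_1^j\cdots x_kg_k^j,\qquad x_l=A^j_{B_l}.$$
This yields two products of the same shape, of norms at least $c_X\prod_l\|\pi_l^j(B_l)\|$. Their factors are the $A^j_{B_l}$, the $A^j_z$, and $O_X(1)$ further elements of the algebras, each of norm $O_X(1)$.

Replace these further elements one position at a time. By Lemma 6.2, with all other factors frozen, the two elements at a given position can be replaced by $A^1_\xi$ and $A^2_\xi$, with the same $\xi$, at the cost of a constant. We end with a word $W$, made of the $B_l$ and $O_X(1)$ other letters, such that
$$\|A_W^j\|\ge c_X\prod_l\|\pi_l^j(B_l)\|,\qquad j=1,2.\tag{6.4}$$

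*Step 3: The map $\psi$.* Let $K=\lceil t/((1-\eta')n)\rceil$ and $w^1,\dots,w^K\in X$. Form $B_l$ by joining, one after another, all pieces of these words with label $\chi_l$, using the connecting words of (6.2). Form $W$ as in Step 2. By (6.2), (6.3), (6.4) and Lemma 6.1,
$$\mathbb P(W)\ge c_Xn^{-O_\eta(K)}\prod_i\mathbb P(w^i),\qquad\widehat{\mathbb P}(W)\ge c_Xn^{-O_\eta(K)}\prod_i\widehat{\mathbb P}(w^i).$$
For large $n$ and then large $t$, we have $t\le|W|\le t+O(\eta t)$. Let $\psi(w^1,\dots,w^K)$ be the prefix of $W$ of length $t$. It satisfies the same lower bounds.

The tuple can be recovered from $\psi$ together with the following data:

- the deleted suffix of $W$;
- the positions and labels of the pieces in each $w^i$;
- the letters of the $w^i$ outside the pieces;
- the lengths of the connecting words.

Hence $\psi$ is at most $C_Xe^{O(\eta t)}n^{O_\eta(K)}$-to-one. For $\alpha\in[-1,0]$, both exponents in $\mu_\alpha$ lie in $[0,1]$. Since $K=O(t/n)$, we obtain (2.4) with $\varepsilon=O(\eta)$. This completes the proof of Part 1 of Theorem 2.4. □

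### 6.4 Invertible measures

A minimal representation is a subquotient of any other, so $A^1$ and $A^2$ are now invertible. Put $A^1$ in block triangular form with irreducible diagonal blocks, and let $\bar A^1$ be its block diagonal part.

Lemma 6.1(2), applied to $K$ copies of $w$, gives a word $W$ with $\|A_W^1\|\ge C^{-K}\mathbb P(w)^K$. Expanding the triangular product gives $\|A^1_W\|\le C_wK^d(C\|\bar A^1_w\|)^K$. Letting $K\to\infty$, we get $\mathbb P(w)\asymp\|\bar A_w^1\|$. The same holds for $\widehat{\mathbb P}$. From here on we use only these norm equivalences, so we may assume that $A^1$ and $A^2$ are completely reducible.

The Zariski closure $H$ of $A(\Omega_{\rm fin})$ among pairs of invertible matrices is a group. Let $H^0$ be its identity component. Then $N=\{w:A_w\in H^0\}$ is an irreducible semigroup. Since $H^0$ is normal in $H$, Clifford's theorem shows that the algebras $\mathfrak N^j$ are semisimple.

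As $H/H^0$ is finite, each word $w$ extends by boundedly many letters to a word $\tilde w\in N$. Then $\|A_w^j\|\asymp\max_\pi\|\pi(\tilde w)\|$. Classify words by a maximizing pair $(\pi^1,\pi^2)$, and join $\tilde w^1,\dots,\tilde w^K$ using (6.2). By (6.2) and submultiplicativity, the resulting word has $\mathbb P$-probability within a factor $C^K$ of $\prod_i\mathbb P(w^i)$, and likewise for $\widehat{\mathbb P}$.

Take $K=\lfloor t/(n+C)\rfloor$ and append $O(K+n)$ arbitrary letters to reach length $t$. By invertibility, each of them changes the probabilities by a bounded factor. The map obtained is at most $C^K$-to-one. Thus $(\mathrm{PD}_{\mathbb R})$ holds along $\mathbb N$ with finite order. □

## A Appendix: proof of Theorem 2.5

Let $\mathcal A=\{\mathrm a,\mathrm b,\mathrm c,\mathrm r,\mathrm r'\}$. Let $\theta$ reverse words and exchange $\mathrm r$ with $\mathrm r'$. Put $\gamma=e^{-8}$.

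For $\{x,y\}=\{\mathrm a,\mathrm c\}$ and a $k\times k$ matrix $B$, the *block* $(x,y,B)$ acts on a space with orthonormal basis $e_-,e_1,\dots,e_k,e_+$ by
$$V_x=e_-e_1^*,\qquad V_{\mathrm b}=0\oplus B\oplus0,\qquad V_y=e_1e_+^*,\qquad V_{\mathrm r'}=0.$$
In this block, $V_w$ vanishes unless $w$ is a subword of some $x\mathrm b^ny$, and $\|V_{x\mathrm b^ny}\|=|(B^n)_{11}|$.

Define $V_{\mathrm a},V_{\mathrm b},V_{\mathrm c},V_{\mathrm r'}$ on $\mathbb C^{11}$ as the direct sum of the scalar $\gamma$ and the three blocks
$$(\mathrm a,\mathrm c,1),\qquad(\mathrm c,\mathrm a,\sqrt\gamma),\qquad(\mathrm c,\mathrm a,R_\vartheta),$$
where $R_\vartheta$ is the plane rotation by $\vartheta$. Put $\Phi_x[Y]=V_xYV_x^*$ for $x\ne\mathrm r$, and $\Phi_{\mathrm r}[Y]=\gamma^2\operatorname{tr}(Y)\mathbb 1/11$.

The sum $\Phi$ of these maps is positivity improving. By the Perron–Frobenius theorem [EH], there are $\lambda>0$ and positive definite $\nu,\rho$ with $\Phi[\nu]=\lambda\nu$, $\Phi^*[\rho]=\lambda\rho$ and $\operatorname{tr}(\rho\nu)=1$. Set
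$$\mathbb P(w)=\lambda^{-|w|}\operatorname{tr}(\rho\,\Phi_w[\nu]),\qquad\widehat{\mathbb P}=\Theta\mathbb P.$$
Conjugation by $\nu^{1/2}$ exhibits $\mathbb P$ as the measure of an irreducible quantum instrument. The scalar block gives it full support. The function $f(w)=\|\Phi_w[\mathbb 1]\|$ is submultiplicative, and
$$\mathbb P(w)\asymp\lambda^{-|w|}f(w),\qquad\sigma(w)=\log\frac{f(w)}{f(\theta w)}+O(1).$$

*Words containing $\mathrm r$ or $\mathrm r'$.* We have $f\le1$ and $f(\mathrm r)=\gamma^2$. Also $f(u)=\gamma^{2|u|}$ if $u$ contains $\mathrm r'$ but not $\mathrm r$. In a word $w\in\Omega_t$ containing $\mathrm r$ or $\mathrm r'$, each maximal run of letters from $\{\mathrm a,\mathrm b,\mathrm c\}$ is adjacent to one of them. Every position therefore contributes a factor $\gamma^2$ to the submultiplicative bound for $f(w)$ or for $f(\theta w)$. Thus
$$f(w)f(\theta w)\le e^{-16t}.$$
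If also $\sigma(w)\le12t$, then $f(w)\le Ce^{-2t}$. Such words have total probability at most $C(5e^{-2}/\lambda)^t$.

*Words in $\{\mathrm a,\mathrm b,\mathrm c\}^t$, $t\ge3$.* We have $f=1$ on $\mathrm{ab}^{t-2}\mathrm c$ and on the five words $\mathrm b^t$, $\mathrm{ab}^{t-1}$, $\mathrm b^{t-1}\mathrm a$, $\mathrm{cb}^{t-1}$, $\mathrm b^{t-1}\mathrm c$. Moreover,
$$f(\mathrm{cb}^{t-2}\mathrm a)=\max\{\cos^2((t-2)\vartheta),\ \gamma^{t-2}\},$$
and $f=\gamma^{2t}$ on all other words. So $\sigma=O(1)$, except possibly at $\mathrm{ab}^{t-2}\mathrm c$ and its reverse.

*Conclusion.* Say that $t$ is of type I if $\cos^2((t-2)\vartheta)>1/4$, and of type II if $\cos^2((t-2)\vartheta)<\gamma^{t-2}$. For large $t$, the two cases above give
$$\mathbb P(4<\sigma_t/t<12)\le C(5e^{-2}/\lambda)^t\quad\text{for type I},$$
$$\mathbb P(7\le\sigma_t/t\le9)\ge c\lambda^{-t}\quad\text{for type II}.$$
The second bound holds because $\sigma(\mathrm{ab}^{t-2}\mathrm c)=8t+O(1)$ at times of type II.

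Suppose an LDP held along a set containing infinitely many times of each type. It would give
$$\log\lambda+2-\log5\le\inf_{(4,12)}I\le\inf_{[7,9]}I\le\log\lambda,$$
which is impossible since $\log5<2$.

For $\vartheta=\pi/2$, even times are of type I and odd times are of type II. All the $\Phi_x$ then preserve the diagonal matrices, and $\nu$ is diagonal. So both measures are hidden Markov, which proves Part 1.

Given an arithmetic progression, a type and $t_0$, consider the set of $\vartheta$ for which the progression contains a time $t\ge t_0$ of that type. This set is open and dense. Baire's theorem proves Part 2. □

## References

- [BCJP] T. Benoist, N. Cuneo, V. Jakšić, C.-A. Pillet, *On entropy production of repeated quantum measurements II. Examples*, J. Stat. Phys. 182 (2021); arXiv:2012.03885.
- [BJPP] T. Benoist, V. Jakšić, Y. Pautrat, C.-A. Pillet, *On entropy production of repeated quantum measurements I. General theory*, Commun. Math. Phys. 357 (2018).
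- [BM] J. Bochi, I. D. Morris, *Equilibrium states of generalised singular value potentials and applications to affine iterated function systems*, Geom. Funct. Anal. 28 (2018).
- [BS] J. Bell, D. Smertnig, *Noncommutative rational Pólya series*, Selecta Math. 27 (2021).
- [CD] T. Colcombet, L. Daviaud, *Approximate comparison of functions computed by distance automata*, Theory Comput. Syst. 58 (2016).
- [CJPS] N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan, *Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces*, Rev. Math. Phys. 31 (2019); arXiv:1712.09038.
- [CR] N. Cuneo, R. Raquépas, *Large deviations of return times and related entropy estimators on shift spaces*, arXiv:2306.05277.
- [Da] L. Daures, *Large deviations for possibly reducible Markov chains on discrete state spaces*, arXiv:2507.11166.
- [DK] O. Darwin, S. Kiefer, *On the sequential probability ratio test in hidden Markov models*, arXiv:2207.14088.
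- [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [EH] D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978).
- [Fe] D.-J. Feng, *Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices*, Israel J. Math. 170 (2009).
- [HMO] F. Hiai, M. Mosonyi, T. Ogawa, *Error exponents in hypothesis testing for correlated states on a spin chain*, arXiv:0707.2020.
- [Se] Ç. Sert, *Large deviation principle for random matrix products*, Ann. Probab. 47 (2019).
- [Si] I. Simon, *Factorization forests of finite height*, Theoret. Comput. Sci. 72 (1990).
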